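\documentclass[preprint,amsmath,amssymb,aps,prb]{revtex4-1}

\begin{document}

\title{Exact limits to the electrical control of dipolaritons in quantum dot molecules coupled to optical resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how far a bias of arbitrary time dependence can control the dipolaritons of a double quantum dot in a microcavity. A static bias confines dipole moment, brightness and lifetime to a curve. Periodic biases fill a two-dimensional region, which we find exactly for a cavity resonant with the direct exciton. We then obtain the largest probability of emitting the photon within a given time, for all values of the light-matter coupling and of the loss rates. This limit survives phonons and charge noise, and the bias alone approaches it when tunneling is strong. It is also the exact finite-time counterpart of the cooperativity bound $C/(1+C)$ for laser-driven three-level emitters, for which only bounds and numerical estimates were available.
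\end{abstract}

\maketitle

\section{INTRODUCTION}

Quantum dots in optical cavities are among the most developed solid-state sources of single photons \cite{lodahl}. A second dot, coupled by tunneling, adds a spatially indirect exciton whose energy follows an applied electric field \cite{stinaff}. Its mixtures with the direct exciton and the cavity photon are called dipolaritons, and were first observed in quantum wells \cite{cristofolini}.

For quantum dot molecules, Dom\'inguez, Macias-Pinilla and Ram\'irez showed that a static bias tunes the brightness, dipole moment and lifetime of these modes, and proposed it as a means to adjust the efficiency and duration of the emission \cite{source}. Magnetic tuning \cite{rojas}, the role of losses in the eigenstates \cite{chenu}, and electrical reconfiguration in bilayer microcavities \cite{xiang} have also been studied.

Time-dependent fields offer more freedom. A fast modulation reduces the effective tunneling \cite{grossmann}, an effect applied to quantum well dipolaritons in reference \cite{kyriienko}, and dynamic Stark tuning can store and release a photon \cite{johne}. Those works analyze particular waveforms. They do not determine what can be reached when every waveform is allowed.

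As for efficiency, the strongest results concern the related problem of a laser-driven $\Lambda$ emitter in a cavity. With unlimited time the optimum is $C/(1+C)$, where $C$ is the cooperativity \cite{gorshkov,goto}. The optimum for a prescribed wave packet is also known \cite{vasilev,utsugi,tissot}, and an effective ansatz exists for short pulses \cite{kollath}. The work closest to ours is by Hughes, Goodwin and Horak \cite{hughes}, who asked for the largest emission probability within a finite time. They derived upper and lower bounds, which do not coincide, and explored the gap numerically.

In this work we treat both questions. We find all the combinations of dipole moment, brightness and lifetime that a periodic bias can produce in a resonant cavity. We then solve the finite-time emission problem exactly, and show that a quantum dot molecule approaches the optimum without a control laser.

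\section{MODEL}

We adopt the model of reference \cite{source}, with $\hbar=1$. A direct exciton (DX) couples with strength $g$ to a cavity mode, and with strength $J/2$ to a dark indirect exciton (IX). The photon escapes at rate $\kappa$, and the DX recombines into other modes at rate $\gamma$. All four constants are positive. We write
\begin{equation}
k=\frac{\kappa}{2},\qquad a=\frac{\gamma}{2},\qquad j=\frac{J}{2},\qquad C=\frac{4g^2}{\kappa\gamma},\qquad \eta_\infty=\frac{C}{1+C}.
\end{equation}
In the frame rotating at the cavity frequency $\omega_C$, and with suitable constant phases, the amplitudes $c$, $x$ and $s$ of the photon, the DX and the IX obey
\begin{equation}
\dot c=gx-kc,\qquad \dot x=-(a+i\Delta)x-gc+js,\qquad \dot s=-i\delta(t)s-jx.
\label{eom}
\end{equation}
Here $\Delta=\omega_{DX}-\omega_C$ and $\delta(t)=\omega_{IX}-\omega_C-edF(t)$, with $d$ the interdot distance. The bias $F(t)$ is the only control. We do not restrict its amplitude or its speed.

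Under a periodic bias the polaritons are Floquet modes, that is, solutions equal to $e^{-\Gamma t/2-i\epsilon t}$ times a periodic vector. Let $P_C$, $P_D$ and $P_I$ be the period averages of the squared moduli of its components, normalized to unit sum. For a static bias they are the squared Hopfield coefficients. The bright polariton degree and exciton dipole moment defined in reference \cite{source}, and the inverse lifetime, are
\begin{equation}
BPD=\sqrt{P_CP_D},\qquad EDM=d\sqrt{P_I},\qquad \Gamma=\kappa P_C+\gamma P_D.
\label{obs}
\end{equation}
The last relation is the period average of the probability balance of equations (\ref{eom}).

For emission we start from the IX, and need to know which wave packets the bias can generate. A proposed amplitude $c(t)$ fixes
\begin{equation}
x=\frac{\dot c+kc}{g},\qquad u=\dot x+(a+i\Delta)x+gc,\qquad
N=|x|^2+|c|^2+\int_0^t\left(\gamma|x|^2+\kappa|c|^2\right)dt'.
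\label{uN}
\end{equation}
Thus $u$ is the drive that tunneling must supply, and $N$ is the probability that has left the IX. They satisfy $\dot N=2\,\mathrm{Re}(u^*x)$.

\emph{A trajectory with $c(0)=x(0)=0$ can be approximated uniformly on $[0,T]$ by choosing the bias if and only if, almost everywhere,}
\begin{equation}
N(t)+|u(t)|^2/j^2\le1.
\label{reach}
\end{equation}
This extends the condition $N\le1$, known for an unrestricted laser drive \cite{vasilev}, to a fixed coupling and a single real control.

Necessity holds because every exact evolution has $u=js$ and $|s|^2=1-N$. In a uniform limit $N$ converges uniformly and $u$ weakly, which preserves $|u|\le j\sqrt{1-N}$.

For sufficiency we use the standard relaxation argument of control theory \cite{warga}. Put $s=\lambda\tilde s$, with $\lambda=e^{-i\vartheta}$ and $\dot\vartheta=\delta$. Then
\begin{equation}
\dot x=-(a+i\Delta)x-gc+j\lambda\tilde s,\qquad \dot{\tilde s}=-j\lambda^*x.
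\label{gauge}
\end{equation}
For $\vartheta=\chi+\beta\sin\nu t$ and $\nu\to\infty$, $\lambda$ converges weakly to $e^{-i\chi}\mathcal J_0(\beta)$, where $\mathcal J_0$ is the Bessel function. This can be any point of the unit disk. Joining such segments makes every measurable $\lambda(t)$ with $|\lambda|\le1$ a weak limit of admissible ones. The solutions converge uniformly, because they are bounded and equicontinuous and the limiting linear equation has a unique solution.

Now take a trajectory obeying (\ref{reach}) and multiply it by a factor slightly below one, so that $N<1$. Solve $\dot{\tilde s}=-u^*x/\tilde s^*$ with $\tilde s(0)=1$. Then $|\tilde s|^2=1-N$, and $\lambda=u/(j\tilde s)$ lies in the unit disk and generates the trajectory. This proves sufficiency.

\section{RESULTS}

We begin with the polariton modes. \emph{Let $\Delta=0$. Positive weights $(P_C,P_D,P_I)$ of unit sum belong to a Floquet mode of some periodic bias, or to a limit of such modes, if and only if}
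\begin{subequations}
\label{region}
\begin{align}
4g^2P_D&\ge(\kappa-\Gamma)^2P_C,\label{regA}\\
J^2P_IP_C&\ge4g^2(P_C-P_D)^2+(\kappa+\gamma-2\Gamma)P_C\left[2(\kappa-\Gamma)P_C-(\kappa-\gamma)P_D\right],\label{regB}
\end{align}
\end{subequations}
\emph{with $\Gamma$ given by (\ref{obs}). Static biases always give equality in (\ref{regB}). Biases of the form $F_0+F_1\cos\nu t$ approach every point of the region.}

To prove necessity, expand the mode as $e^{-\Gamma t/2}\sum_l(c_l,x_l,s_l)e^{-i\omega_lt}$, and set $\tilde k=k-\Gamma/2$ and $\tilde a=a-\Gamma/2$. The first two of equations (\ref{eom}) do not contain the bias, so each harmonic obeys
\begin{equation}
gx_l=(\tilde k-i\omega_l)c_l,\qquad gjs_l=D(\omega_l)c_l,\qquad
D(\omega)=(\tilde a+i\Delta-i\omega)(\tilde k-i\omega)+g^2.
\label{harm}
\end{equation}
Let $\xi=(\tilde k^2+\omega^2)/g^2$. For $\Delta=0$, expanding the square gives
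\begin{equation}
|D|^2/g^2=Q(\xi)\equiv g^2(1-\xi)^2+(\tilde k+\tilde a)\left[2\tilde k-(k-a)\xi\right].
\end{equation}
Average over the harmonics with probabilities proportional to $|c_l|^2$. Since $Q$ is quadratic, Parseval's identity yields
\begin{equation}
\frac{P_D}{P_C}=\langle\xi\rangle\ge\frac{\tilde k^2}{g^2},\qquad
j^2\frac{P_I}{P_C}=Q\left(\frac{P_D}{P_C}\right)+g^2\,\mathrm{Var}\,\xi.
\end{equation}
These relations imply (\ref{region}). A static eigenmode has a single harmonic, and hence no variance.

For sufficiency, note that at $\Delta=0$ conditions (\ref{region}) say that some real $\omega$ satisfies
\begin{equation}
g^2P_D=(\tilde k^2+\omega^2)P_C,\qquad g^2j^2P_I\ge|D(\omega)|^2P_C.
\label{line}
\end{equation}
We construct a mode from (\ref{line}) for any $\Delta$. Put $c=\sqrt{P_C}$, $x=(\tilde k-i\omega)c/g$ and $u=Dc/g$. Then
\begin{equation}
\mathrm{Re}(u^*x)=\tilde aP_D+\tilde kP_C=\Gamma P_I/2>0.
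\label{real}
\end{equation}
Hence $\lambda=|u|/(j\sqrt{P_I})$ lies in $(0,1]$, and $s=u/(j\lambda)$ has $|s|^2=P_I$. By (\ref{real}), the equation $(i\delta_0-i\omega-\Gamma/2)s+j\lambda x=0$ has a real solution $\delta_0$. So $(c,x,s)$ is an eigenvector of the static generator $G$ with detuning $\delta_0$ and tunneling $\lambda J$.

Choose $\delta=\delta_0+\beta\nu\cos\nu t$ with $\mathcal J_0(\beta)=\lambda$, and remove the oscillating phase of $s$ as in (\ref{gauge}). The propagator over one period $\tau=2\pi/\nu$ is $1+\tau[G+O(\tau)]$. The matrix $G$ is tridiagonal with nonzero couplings, so its eigenspaces are one-dimensional. A Floquet mode therefore converges to the constructed eigenmode as $\nu\to\infty$, which completes the proof.

In this limit the cavity emits a single line, at $\omega_C+\omega$. For such limits, (\ref{line}) is also necessary at any detuning. Indeed, by (\ref{harm}) a bounded $P_I/P_C$ bounds $\langle\omega^4\rangle$. Then $\langle\omega^2\rangle$ converges, which gives the equality, and Fatou's lemma gives the inequality. All these statements extend to the $n$-th Jaynes-Cummings rung, whose effective Hamiltonian differs only by $g\to g\sqrt n$ and an added decay rate $(n-1)\kappa$ common to the three states.

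For illustration we take $\Delta=0$ and the values $g=\kappa=2\pi\times16$ GHz, $\gamma=2\pi\times0.1$ GHz and $J=0.828$ meV from reference \cite{source}, for which $C=640$. Two gains over static tuning follow by evaluating (\ref{region}).

(I) Brightness at a given dipole moment. Normalization imposes $BPD\le(1-P_I)/2$, with equality for $P_C=P_D$. On that line (\ref{regB}) reads $J^2\ge(\kappa+\gamma)^2P_IP_C$. The maximum is thus available at every dipole moment whenever $2g\ge\kappa\ge\gamma$ and $8J^2\ge(\kappa+\gamma)^2$. At $P_I=1/2$ it is $0.25$, whereas a static bias gives $0.075$.

(II) Efficiency at a given lifetime. The fraction of the decay that goes through the cavity is $\kappa P_C/\Gamma$. With a static bias it is $0.74$ for a lifetime of 1 ns and $0.33$ for 10 ns. In contrast, (\ref{line}) can be met at $\omega=0$ for every sufficiently small $\Gamma$, and then
\begin{equation}
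\frac{\kappa P_C}{\Gamma}=\left[1+\frac{(1-\Gamma/\kappa)^2}{C}\right]^{-1}>0.998.
\end{equation}
The lifetime can therefore be made arbitrarily long while the efficiency stays above $\eta_\infty$ and the emission frequency stays fixed.

We now turn to emission on demand, under any bias. Let $Y(T)$ be the probability that the photon has left the cavity by time $T$, and let $\eta_*(T)$ be its supremum over $F(t)$ and $J$. For $0<\eta<\eta_\infty$ define
\begin{equation}
T_0(\eta)=\frac1\omega\left(\pi-\arctan\frac{2\omega}{\kappa}\right)+\frac1\kappa\ln\frac1{1-\eta},\qquad
\omega=\frac\kappa2\sqrt{C\,\frac{1-\eta}{\eta}-1}.
\label{T0}
\end{equation}
This function increases continuously from $0$ to $\infty$, and we set $T_0(\eta_\infty)=\infty$.

\emph{For any $J$, $\Delta$ and bias, reaching efficiency $\eta$ takes at least the time $T_0(\eta)$. If $\kappa/(\kappa+\gamma)\le\eta<\eta_\infty$ the limit is exact, $\eta_*(T_0(\eta))=\eta$. For all other durations, $\eta_*$ is given exactly by the parametric solution (\ref{param}) below.} The range in which (\ref{T0}) is stated to be exact is nonempty precisely when $2g>\kappa$.

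The upper bounds use only the following relations between the photon population $p_C$, the DX population $p_D$, the total exciton population $p_X$, and the real part $R$ of the photon-DX coherence:
\begin{equation}
\dot p_C=2gR-\kappa p_C,\qquad \dot p_X\le-2gR-\gamma p_D,\qquad R^2\le p_Cp_D,\qquad p_D\le p_X.
\label{bal}
\end{equation}
Here $p_X(0)=1$, $p_C(0)=0$ and $\dot Y=\kappa p_C$, and it follows that $p_C\le g^2t^2$. Any process that leaves the photon untouched and does not create excitons preserves (\ref{bal}). The bounds therefore hold with charge noise, non-Markovian phonons, IX decay and additional dark levels, and for any initial one-exciton state.

We use a verification function, as in Krotov's method \cite{krotov} and in relaxation-optimized spin transfer \cite{khaneja}. Suppose that $m$ and $q$ are continuous and piecewise smooth on $(0,T]$, with $\dot m\le0$, $m(T)=q(T)=0$, and $q=O(1/t)$ as $t\to0$. Put $w=\gamma m-\dot m\ge0$, and suppose that some $\rho(t)\ge0$ satisfies
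\begin{equation}
g(q-m)=w\rho,\qquad \kappa(q-1)-\dot q=w\rho^2.
\label{cert}
\end{equation}
Then (\ref{bal}) gives
\begin{equation}
\frac{d}{dt}\left(mp_X+qp_C+Y\right)\le\dot m\,(p_X-p_D)-w\left(\sqrt{p_D}-\rho\sqrt{p_C}\right)^2\le0,
\label{lyap}
\end{equation}
and hence $Y(T)\le m(0)$.

Consider now a real trajectory with $c(0)=0$ and $N\le1$, where $x(0)\neq0$ is allowed. It satisfies (\ref{bal}) with $p_X=x^2+1-N$. It gives equality throughout (\ref{lyap}) if
\begin{equation}
x=\rho c,\qquad\text{and}\qquad N=1\ \text{ wherever }\ \dot m\ne0.
\label{tight}
\end{equation}
Any such trajectory can be approached with the bias. Extend it by zero to $t<0$, and convolve it with a narrow smooth probability density supported at positive times. Convexity preserves $N\le1$, the initial values become zero, and $u$ becomes bounded. After multiplication by a factor slightly below one, (\ref{reach}) holds for all large $J$. Thus (\ref{cert}) and (\ref{tight}) together imply $\eta_*(T)=m(0)$. Since $N$ does not depend on $\Delta$, we may set $\Delta=0$ when constructing the trajectory.

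Direct substitution shows that (\ref{cert}), with $\rho=x/c$, has the following three types of solution.

(I) A sine arc, with $\omega$ as in (\ref{T0}):
\begin{equation}
c\propto\sin\omega t,\qquad g\rho=k+\omega\cot\omega t,\qquad m=\eta,\qquad q=\eta\left(1+\gamma\rho/g\right).
\end{equation}
Its drive, from (\ref{uN}), is
\begin{equation}
u=-\frac{\Phi\,c}{a\eta},\qquad \Phi\equiv gk-(k+a)\,m\,(g+a\rho).
\label{Phi}
\end{equation}

(II) A free arc, on which $u=0$, and $L=mx$ and $M=qc$ obey $\dot L=aL-gM$ and $\dot M=kM+gL-\kappa c$.

(III) A ring-down of the bare cavity, on which $x=\rho=0$, $c\propto e^{-kt}$ and $m=q=1-e^{-\kappa(T-t)}$.

Because $\dot N=2ux$, the probability $N$ is constant on arcs (II) and (III).

To obtain (\ref{T0}), follow the sine arc until $\rho=0$, which takes the first term of $T_0$. At that instant $m=q=\eta$. These values join continuously to a ring-down whose duration is the second term. Hence $Y(T_0(\eta))\le\eta$ for every $\eta$, and since $T_0$ is strictly increasing this proves the time limit. If $\eta\ge k/(k+a)$, then $\Phi\le0$, so $N$ increases along the sine arc. Normalizing to $N=1$ at its end gives (\ref{tight}), and the limit is exact.

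It remains to treat $T<T_0(\eta_1)$, where $\eta_1=\min\{\eta_\infty,\kappa/(\kappa+\gamma)\}$. Here a free arc is needed. Let $\sigma$ be the time measured backward from its end, and let a prime denote $d/d\sigma$. The arc solves the constant-coefficient system
\begin{equation}
x'=ax+gc,\qquad c'=kc-gx,\qquad L'=gM-aL,\qquad M'=\kappa c-kM-gL.
\label{back}
\end{equation}
We label the solutions by a real number $\theta<\eta_1$. With $\theta_\pm=\max\{\pm\theta,0\}$, take $(x,c,L,M)=(\theta_-,1,0,\theta_+)$ at $\sigma=0$. There $m=q=\theta_+$, so the arc is followed by a ring-down of duration $-\kappa^{-1}\ln(1-\theta_+)$.

Let $\ell$ be the first $\sigma>0$ at which $c=0$, $m'=0$ or $m=\eta_1$. Call $\theta$ regular if $m(\ell)<\eta_1$. For regular $\theta$ we claim that
\begin{equation}
\eta_*(T)=m(\ell),\qquad
T=\frac1\omega\,\mathrm{arccot}\,\frac{g\rho(\ell)-k}{\omega}+\ell+\frac1\kappa\ln\frac1{1-\theta_+},
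\label{param}
\end{equation}
and that these values of $T$ cover the interval $(0,T_0(\eta_1))$. In this formula $\omega$ is evaluated at $\eta=m(\ell)$, and the arccotangent lies in $[0,\pi)$ and vanishes if $c(\ell)=0$.

The proof rests on three identities. First, $W=x^2m'=g(Mx-Lc)-\gamma Lx$ vanishes at $\sigma=0$, and by (\ref{back})
\begin{equation}
W'=-(k+a)W+2xc\,\Phi.
\label{W}
\end{equation}
Second, $\rho'=g(1+\rho^2)-(k-a)\rho$. Third, $\kappa c^2-2(Lx'+Mc')$ is conserved and equals $\kappa(1-\theta_+)$. Eliminating $q$ by means of (\ref{cert}) turns this into
\begin{equation}
\Phi+am\rho'+m'\rho\,(g\rho-k)=gk(1-\theta_+)/c^2>0.
\label{cons}
\end{equation}

Near $\sigma=0$ we have $m=\theta_++O(\sigma)$, locally uniformly in $\theta$. Hence $\Phi>0$, and (\ref{W}) gives $W>0$, on an initial interval whose length is locally uniform in $\theta$. Thus $\ell>0$, and $x$, $c$ and $m'$ are positive on $(0,\ell)$.

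Next, $\ell$ is finite. Otherwise $\rho$ would never diverge, and would tend to a positive root $\rho_*$ of $\rho'=0$, while $m$ would increase to some $m_*\le\eta_\infty$. Equation (\ref{W}) reads $m''=-(k+3a+2g/\rho)m'+2\Phi/\rho$. So $m'$ converges, its limit must be zero, and $\Phi\to0$. This gives
\begin{equation}
\frac1{m_*}=1+\frac{a\left[g^2+(k+a)g\rho_*\right]}{g^2k}=1+\frac{a\left[k^2-(k-g\rho_*)^2\right]}{g^2k}<\frac1{\eta_\infty},
\end{equation}
where we used the equation for $\rho_*$, which also implies $g\rho_*<k$. This contradicts $m_*\le\eta_\infty$.

Let $\theta$ be regular. If $c(\ell)=0$, the zero is simple because $c'=-gx<0$. The process starts there, with $q=O(1/t)$, and we normalize it to $N\equiv1$.

If instead $c(\ell)>0$, then $W(\ell)=0$, and (\ref{W}) gives $\Phi(\ell)\le0$. Equality is impossible. It would give $\rho'>0$ by (\ref{cons}), hence $\Phi'=-(k+a)am\rho'<0$ and $W''<0$, so that $W$ would be negative just before $\ell$. Thus $\Phi(\ell)<0$, and this zero is simple too. We precede the free arc by a sine arc with $\eta=m(\ell)$, whose duration is the first term in (\ref{param}). At the junction $m$ and $\rho$ are continuous, and so is $q$, because $m'(\ell)=0$. At earlier times $\rho$ is larger, so $\Phi<0$, and $N$ increases by (\ref{Phi}). We normalize to $N=1$ at the junction. In both cases (\ref{cert}) and (\ref{tight}) hold, which proves (\ref{param}).

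Finally we show that all durations occur. Since the zeros above are simple, the regular values of $\theta$ form an open set, on which $\ell$ and $T$ are continuous. As $\theta\to-\infty$, $c$ vanishes within $\sigma=O(1/|\theta|)$, while $m\to0$ and $\rho\ge|\theta|$. These values of $\theta$ are therefore regular, and $T\to0$.

Let $(-\infty,\theta_*)$ be the maximal interval of regular values. We check that $m(\ell)\to\eta_1$ at its upper end. If $\theta_*=\eta_1$, this follows from $m(\ell)\ge\theta$. Otherwise the arc labeled $\theta_*$ reaches $m=\eta_1$, and nearby arcs follow it arbitrarily close to that point before they stop. The bound $T\ge T_0(m(\ell))$ and the intermediate value theorem now give every $T<T_0(\eta_1)$. This completes the determination of $\eta_*$.

Equations (\ref{gauge}) with unrestricted $j\lambda(t)$ describe the $\Lambda$ emitter of reference \cite{hughes}, so $\eta_*$ is the exact solution of the problem posed there. The sine arc and the relation between $\omega$ and $\eta$ appear in that work, and ending a shaped pulse by free decay was proposed in reference \cite{kollath}. The sequence of arcs, the switching conditions and the proof of global optimality are added here. In our notation the bound of reference \cite{hughes} is
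\begin{equation}
T\ge\frac1\omega\left[\pi-\arctan\frac{4\omega}{\kappa(2+C)}\right].
\end{equation}
For the parameters above and $\eta=0.995$ it gives $41.9$ ps, whereas the exact limit (\ref{T0}) is $81.6$ ps. An excited single dot, held at resonance, never reaches this efficiency, since it saturates at $\eta_\infty\kappa/(\kappa+\gamma)=0.992$ \cite{cui}.

A given molecule has a finite $J$, so we also bound its distance from the limit, for $\Delta=0$. Suppose that a real trajectory decays at long times and has $u\ge0$ and $\dot u+j^2x\ge0$, with upward jumps of $u$ allowed. Then $u^2\le j^2\int_t^\infty2ux\,dt'=j^2[N(\infty)-N(t)]$. Normalizing to $N(\infty)=1$ gives (\ref{reach}).

Let $\omega$ and $r$ now be free parameters, with $0<\omega\le j$ and $0<r<k$. Take $c=\sin\omega t$ up to $t_1=[\pi-\arctan(\omega/r)]/\omega$, and continue it in proportion to $e^{-rt}$. With $b=g^2+ak-\omega^2$, assume that
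\begin{equation}
b\ge(k+a)r,\qquad j^2(k-r)\ge rb+(k+a)\omega^2,\qquad
\tan\frac{\pi\omega}{2J}\le\frac k\omega-\frac{(k+a)\omega}{j^2}.
\label{cond}
\end{equation}
For $0<t<t_1$ we have $\dot c\ge-rc$ and
\begin{equation}
gu=(k+a)\dot c+bc,\qquad g(\dot u+j^2x)=(j^2+b)\dot c+\left[j^2k-(k+a)\omega^2\right]c.
\end{equation}
Both are nonnegative by the first two conditions. At $t_1$ the drive jumps upward, to $gu=[b-(k+a)r+\omega^2+r^2]c$, and the second condition ensures $ru\le j^2x$ from then on.

At $t=0$ the drive contains an impulse of weight $x(0)$. We remove it by convolving the trajectory with the probability density $f=j\cos jt$ on $[0,\pi/J]$. On that interval the impulse contributes $-j^2x(0)\int_0^tf$ to $\dot u$. The third condition gives $\dot u+j^2x\ge j^2x(0)$ on $(0,\pi/J)$ before convolution, which compensates this term. The smoothed trajectory, once normalized, therefore obeys (\ref{reach}).

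Before smoothing, $\int c^2=(t_1+1/r)/2$ and $\int\dot c^2=\omega^2t_1/2$. Their ratio $\Omega^2$, and the fraction $\zeta$ of $\int c^2$ lying beyond a time $T\ge t_1$, are
\begin{equation}
\Omega^2=\frac{\omega^2rt_1}{1+rt_1},\qquad
\zeta=\frac{\omega^2e^{-2r(T-t_1)}}{(\omega^2+r^2)(1+rt_1)}.
\end{equation}
Convolution does not increase $\int\dot c^2$, and the new tail beyond $T+\pi/J$ is at most the old tail beyond $T$. The variance of $f$ is $v=(\pi-3)/j^2$, so its Fourier transform obeys $|\hat f(z)|^2\ge1-vz^2$. Hence $\int c^2$ loses at most the fraction $\varepsilon=v\Omega^2$. Using $N(\infty)=\kappa(1+1/C)\int c^2+(\gamma/g^2)\int\dot c^2$, we obtain
\begin{equation}
\sup_F\,Y\left(T+\frac\pi J\right)\ge\frac{C(1-\varepsilon-\zeta)}{(1+C)(1-\varepsilon)+\Omega^2/k^2}.
\label{finite}
\end{equation}

For the molecule considered above, $\omega=1.5k$ and $r=0.97k$ satisfy (\ref{cond}), and (\ref{finite}) exceeds $0.995$ at $T+\pi/J=86$ ps. Its shortest emission time for that efficiency thus lies between $81.6$ and $86$ ps.

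Moreover, for any $J>0$, conditions (\ref{cond}) hold with a small fixed $r$ as $\omega\to0$. Taking $T=t_1$ in (\ref{finite}) and comparing with (\ref{T0}) gives, for long pulses,
\begin{equation}
\sup_F\,Y(T)=\frac{C}{1+C+(2\pi/\kappa T)^2}+O(T^{-3}).
\end{equation}
The leading cost of a finite duration is therefore independent of the tunneling rate.

\section{CONCLUSION}

We have found two exact limits to the electrical control of a quantum dot molecule in a cavity. At cavity-exciton resonance, inequalities (\ref{region}) give all the combinations of dipole moment, brightness and lifetime that a periodic bias can produce, and static tuning reaches only their boundary. Equations (\ref{T0}) and (\ref{param}) give the largest emission probability for every duration and every coupling regime, which also closes the gap between the known finite-time bounds for $\Lambda$ emitters.

The emission limit remains an upper bound in the presence of phonons and charge noise. Attainability, however, has been shown within the three-level model and for arbitrarily fast modulation. For the molecule considered here this means frequencies well above $J/2\pi=200$ GHz, and excited exciton states, which are known to matter in quantum wells \cite{sivalertporn}, will eventually restrict it. At fixed $J$ and finite duration we have bracketed the optimum, and its exact value remains open.

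\end{document}
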